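# Gram determinants, semisimplicity and decomposition numbers of the Kadar–Yu algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kadar–Yu algebras interpolate between the Temperley–Lieb and Brauer algebras. Morris and Martin showed that the Gram determinants of their one-cup standard modules factor in terms of Chebyshev series, whose initial terms had to be computed case by case. We give a closed formula for the Gram determinant of every standard module, and prove their arm, integrality and root conjectures. We decide semisimplicity for every rank and every complex parameter. We also determine all decomposition numbers, except at finitely many integer parameters for each height. Unlike those of the Temperley–Lieb and Brauer algebras, these numbers are unbounded.

## 1. Introduction

### 1.1 Notation

Fix $l\ge-1$ and put $r=l+2$. The Kadar–Yu algebra $J_n=J_{l,n}$ is the subalgebra of the Brauer algebra spanned by the diagrams of height at most $l$ (see §2). The loop parameter is an indeterminate $\alpha$. We write $J_n(\delta)$ for the specialisation at $\delta\in\mathbb C$.

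The *Rollet graph* $\Gamma$ has vertices $v=(p,\lambda)$ with $p\ge0$ and $\lambda\vdash\min(p,r)$. The *level* of $v$ is $|v|=p$. There is an edge $(p,\lambda)\to(p+1,\nu)$ whenever $\lambda\subseteq\nu$, and $u\sim v$ denotes adjacency in either direction. For $p\le r$ we abbreviate $(p,\lambda)$ to $\lambda$. Thus $\Gamma$ is Young's lattice up to level $r$, with an infinite *arm* attached to each $\lambda\vdash r$.

The standard $J_n$-modules are the $\Delta_v(n)$ with $n-|v|\in2\mathbb Z_{\ge0}$. For other $n$ we put $\Delta_v(n)=0$. Let $D_v(n)$ be the Gram determinant of $\Delta_v(n)$ in a diagram basis, scaled to be monic. It equals $1$ for the zero module.

We write $d_\lambda$ for the dimension of the Specht module $S^\lambda$. The Chebyshev polynomials $U_k$ and $\tau_k$ are defined by
$$U_k(y+y^{-1})=\frac{y^{k+1}-y^{-k-1}}{y-y^{-1}},\qquad \tau_0=1,\qquad \tau_k(y+y^{-1})=y^k+y^{-k}\quad(k\ge1).$$

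### 1.2 Previous results

Kádár, Martin and Yu [KMY] introduced the algebras and established their standard modules, branching rule and generic semisimplicity. Kádár and Martin [KM] obtained non-semisimplicity conditions for $l=0$. Alraddadi and Parker [AP] proved that $J_n(\delta)$ is semisimple for $\delta\notin\mathbb R$.

The strongest result on determinants is the main theorem of Morris and Martin [MM, §3.2.3]. For $\lambda\vdash r$ there are a monic polynomial $C^{(\lambda)}$ and monic polynomials $P_n^{(\lambda)}$ such that
$$D_{(n-2,\lambda)}(n)=C^{(\lambda)}\,\big(P^{(\lambda)}_n\big)^{d_\lambda}\qquad(n\ge r+2).\tag{1.1}$$
Here $P_{n+1}=\alpha P_n-P_{n-1}$, and consecutive terms are coprime. They compute these polynomials for finitely many $\lambda$. They conjecture:

- integrality, and closed forms for four families of partitions (§3.3);
- simplicity and a description of the distribution of the roots (§4.2);
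- a recursion for determinants with more cups, the *arm property* (§5.1).

They also construct some homomorphisms between standard modules, and leave the decomposition matrices as their main open problem.

Goodman and Wenzl [GW] recently gave an axiomatic semisimplicity criterion, in terms of Markov trace weights, for towers with a Jones basic construction and an invertible loop parameter. Theorem C(a) below has that form, and its new content is the explicit weights. Their method does not give determinants or decomposition numbers. For the Temperley–Lieb and Brauer algebras both are known [M1, M2, RS].

### 1.3 New results

For $|\lambda|\le r$ let $w_\lambda$ be the El Samra–King polynomial [EK]
$$w_\lambda=\frac{d_\lambda}{|\lambda|!}\prod_{\substack{(i,j)\in\lambda\\ i\ge j}}(\alpha+\lambda_i+\lambda_j-i-j)\prod_{\substack{(i,j)\in\lambda\\ i<j}}(\alpha-\lambda'_i-\lambda'_j+i+j-2).\tag{1.2}$$
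On the arms put
$$w_{(r+k,\lambda)}=U_k(\alpha)\,w_\lambda-U_{k-1}(\alpha)\sum_{\mu\to\lambda}w_\mu .\tag{1.3}$$
Then $w_v$ has degree $|v|$. Let $W_v$ be its monic multiple.

**Theorem A (all Gram determinants).** For all $l$, $n$ and $v$,
$$D_v(n)=\prod_{\emptyset=v_0\sim v_1\sim\dots\sim v_n=v}\ \ \prod_{i:\ |v_{i+1}|<|v_i|}\frac{W_{v_i}}{W_{v_{i+1}}}.$$
Equivalently,
$$D_v(n+1)=\prod_{u\sim v}D_u(n)\cdot\prod_{v\to u}(W_u/W_v)^{\dim\Delta_u(n)}.\tag{1.4}$$

For $\lambda\vdash r$, let $a$ range over the contents of the removable boxes of $\lambda$, and $b$ over the contents of its addable boxes. Write $\lambda-a$ and $\lambda+b$ for the resulting partitions, and put
$$\rho_\lambda=\frac r{r+1}\sum_{a,b}\frac{d_{\lambda-a}\,d_{\lambda+b}}{d_\lambda^2}\Big(1+\frac1{b-a}\Big)\frac1{\alpha-1+a+b}.\tag{1.5}$$
Let $Q_\lambda=\prod_t(\alpha-t)$, where $t$ runs over the *set* $\{1-a-b: b\ne a-1\}$. Let $H(\mu)$ be the set of partitions $\nu$ obtained from $\mu$ by adding two boxes in different columns. Let $c(\nu/\mu)$ be the sum of the contents of these two boxes.

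**Theorem B (the Morris–Martin polynomials).** Let $\lambda\vdash r$.

(a) For $k\ge0$, the polynomials in (1.1) are given by
$$P^{(\lambda)}_{r+1+k}=Q_\lambda\,(U_k-\rho_\lambda U_{k-1}),\qquad
C^{(\lambda)}=Q_\lambda^{-d_\lambda}\prod_{\mu\to\lambda}\prod_{\nu\in H(\mu)}\big(\alpha-1+c(\nu/\mu)\big)^{d_\nu}.$$

(b) They have integer coefficients, and all roots of $C^{(\lambda)}$ are integers.

(c) For $n\ge r+1$ the roots of $P_n^{(\lambda)}$ are real and simple, and they strictly interlace those of $P_{n+1}^{(\lambda)}$. The number outside $[-2,2]$ is eventually constant. As $n$ varies, the remaining roots are dense in $[-2,2]$.

(d) The arm property holds. For $v=(p,\lambda)$ with $p\ge r$, and all $n$,
$$\frac{D_v(n+1)}{\prod_{u\sim v}D_u(n)}=\Big(P^{(\lambda)}_{p+2}\big/P^{(\lambda)}_{p+1}\Big)^{\dim\Delta_{(p+1,\lambda)}(n)}.$$

The subscripts of $P$ in the displayed arm conjecture of [MM] must be read as $p+2$ and $p+1$, as they are in the examples there.

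**Theorem C (semisimplicity).** Let $n\ge1$.

(a) For $\delta\neq0$, the algebra $J_n(\delta)$ is semisimple if and only if $w_v(\delta)\ne0$ for all $v$ with $|v|<n$.

(b) The algebra $J_n(0)$ is semisimple if and only if $n$ is odd and one of the following holds:

- $l\in\{-1,0,2\}$;
- $l=1$ and $n\le3$;
- $l\ge3$ and $n\le5$.

For the last theorem assume
$$l\ge0,\qquad w_\mu(\delta)\ne0\ \text{ for all }|\mu|\le r.\tag{H}$$
By (1.2), the second condition holds unless $\delta$ is an integer in $[-2l-2,\,l+1]$.

Call $v$ a *wall* if $w_v(\delta)=0$. The *core* is the connected component of $\emptyset$ after the walls are deleted from $\Gamma$. Every other vertex has the form $z+k$, meaning the vertex $k\ge0$ steps beyond the first wall $z$ of some arm. Let $e$ be the least positive integer with $U_{e-1}(\delta)=0$, and put $e=\infty$ if there is none. Let $A$ be the adjacency matrix of $\Gamma$, and let $L_v(n)$ be the simple head of $\Delta_v(n)$.

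**Theorem D (decomposition numbers).** Assume (H), and let $u,v$ label standard $J_n(\delta)$-modules.

(a) If $v$ is in the core, then $[\Delta_u(n):L_v(n)]$ is $1$ for $u=v$ and $0$ otherwise.

(b) If $v=z+k$, then
$$[\Delta_u(n):L_v(n)]=\begin{cases}\tau_k(A)_{uz}&\text{if }e=\infty,\\[2pt] \big(\tau_{me}(A)\,\tau_j(A)\big)_{uz}&\text{if }e<\infty\text{ and }k=me+j,\ 0\le j<e.\end{cases}$$

(c) If there is a wall, the largest decomposition number of $J_n(\delta)$ grows exponentially along an arithmetic progression of ranks $n$.

The dimensions of the simple modules follow by inverting the unitriangular decomposition matrix $\mathsf D$, and the Cartan matrix is $\mathsf D^T\mathsf D$. In contrast with (c), the complex decomposition numbers of the Temperley–Lieb and Brauer algebras are all $0$ or $1$.

We do not determine the decomposition numbers at the finitely many integers $\delta$ where (H) fails. Theorems A–C have no exceptions.

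## 2. Diagrams and modules

The material of this section is essentially in [KMY]. We include proofs in the form that we need.

Let $\mathcal J(n,m)$ be spanned by the Brauer diagrams with $n$ top and $m$ bottom points that have a picture of height at most $l$. This means that every crossing touches a region which can be reached from the left edge by crossing at most $l$ strands. By [KMY, Theorem 3.4] these spaces form a category, where $xy$ is $x$ stacked above $y$. We have $J_n=\mathcal J(n,n)$.

The category is closed under the flip $x\mapsto x^*$, and under $x\mapsto x\otimes t$ for Temperley–Lieb diagrams $t$. The algebra $J_p$ contains $G_p=S_{\min(p,r)}$, and it is the whole Brauer algebra for $p\le r$. Bending the last top point to the bottom is a bijection
$$\beta:\mathcal J(n+1,p)\to\mathcal J(n,p+1),\qquad \beta\big((y\otimes1)\,x\,y'\big)=y\,\beta(x)\,(y'\otimes1).$$

A *half-diagram* is a diagram with no bottom arcs whose through strands preserve order. For a given diagram, call a top point among $1,\dots,i$ *open at $i$* if its partner is not among these points. Let $h_i$ be the number of such points.

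**Lemma 2.1.** Let $d$ be a diagram in $\mathcal J(n,m)$ with $p$ through strands.

(a) If $h_i>r$ and the top point $i+1$ is joined to a top point on its left, then it is joined to the rightmost point open at $i$.

(b) There is a unique factorisation $d=xgy^*$ with $x,y$ half-diagrams in $\mathcal J$ and $g\in G_p$.

*Proof.* We first show that in a picture of height at most $l$, the $j$-th through strand meets no crossing if $j>r$. Consider the region just to the right of its top end. Every path from the left edge to this region crosses each of the first $j$ through strands an odd number of times. So the region is at distance greater than $r$ from the left edge. All four regions at a crossing are at distance at most $l+2=r$. Hence the strand has no first crossing.

For (a), bend the top points $n,\dots,i+1$ to the bottom. There are now $h_i>r$ through strands, and one of them ends at the rightmost bottom point. The last through strand crosses nothing, so it is that one.

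For (b), let $x_i$ be the half-diagram on the first $i$ top points whose through strands start at the open points. By (a), $x_{i+1}$ is either $x_i\otimes1$ or $\beta^{-1}(x_ig')$ with $g'\in G_{h_i}$. Thus $x=x_n$ lies in $\mathcal J$, and by symmetry so does $y$. The first paragraph gives $g\in G_p$. ∎

A *module* $M$ is a linear functor on $\mathcal J$ with each $M(n)$ free of finite rank. We call $M(n)$ its *level $n$*.

Let $v=(p,\lambda)$. Choose a primitive idempotent $c_v=c_v^*\in\mathbb RG_p$ belonging to $S^\lambda$. Let $\overline{\mathcal J}(n,p)$ be $\mathcal J(n,p)$ modulo the diagrams with fewer than $p$ through strands. The standard module and its form are defined by
$$\Delta_v(n)=\overline{\mathcal J}(n,p)\,c_v,\qquad x^*y=\langle x,y\rangle\, c_v\ \text{ in }\overline{\mathcal J}(p,p).$$
Changing $c_v$ only rescales the form by a constant.

By Lemma 2.1, half-diagrams tensored with a basis of $S^\lambda$ form a basis of $\Delta_v(n)$, and $J_n$ is cellular with these cell modules. Over a field, it is therefore semisimple if and only if all $D_v(n)$ are nonzero [GL, Theorem 3.8]. With an orthonormal basis of $S^\lambda$, the Gram matrix is $\alpha^{(n-p)/2}I$ plus terms of lower degree. So $J_n$ is semisimple over $\mathbb C(\alpha)$.

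Define the exact functor $X$ by $(XM)(n)=M(n+1)$, with $x$ acting as $x\otimes1$.

**Lemma 2.2.** There is an exact sequence of modules
$$0\to N=\bigoplus_{u\to v}\Delta_u\longrightarrow X\Delta_v\longrightarrow\bigoplus_{v\to u}\Delta_u\to0 .$$
The form restricts on $N$ to the orthogonal sum of the forms of the $\Delta_u$, up to nonzero constants.

*Proof.* Let $N$ be spanned by the diagrams whose last top point lies on a through strand. By Lemma 2.1,
$$N(n)\cong\overline{\mathcal J}(n,p-1)\otimes_{G_{p-1}}S^\lambda$$
isometrically, via $x\mapsto x\otimes1$. Bending identifies the quotient with $\overline{\mathcal J}(n,p+1)(c_v\otimes1)$. Now apply the branching rule for $G_{p-1}\subseteq G_p\subseteq G_{p+1}$. In particular, we may and do choose the idempotents so that $c_v\otimes1=\sum_{v\to u}c_u$. ∎

Consequently $\dim\Delta_v(n)$ is the number of walks of length $n$ from $\emptyset$ to $v$.

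## 3. Proof of Theorem A

We use the Markov trace, as Wenzl [W] did for the Brauer algebra. For a diagram $x\in J_n$, join each top point to the corresponding bottom point, and put $\operatorname{Tr}x=\alpha^{\#\text{loops}}$. Then
$$\operatorname{Tr}(xy)=\operatorname{Tr}(yx),\qquad \operatorname{Tr}(x\otimes1)=\alpha\operatorname{Tr}x,\qquad \operatorname{Tr}\big(\beta(x)^*\beta(y)\big)=\operatorname{Tr}(x^*y).$$

**Proposition 3.1.** Over $\mathbb C(\alpha)$, the sequence of Lemma 2.2 is split by homomorphisms $\sigma_u:\Delta_u\to X\Delta_v$, for $v\to u$. Their images are orthogonal to $N$ and to each other, and
$$\langle\sigma_ux,\sigma_uy\rangle=\frac{w_u}{w_v}\,\langle x,y\rangle.$$

*Proof.* Let $p=|v|$. Since $J_p$ is semisimple, the ideal spanned by the non-permutation diagrams has an identity element $1-\zeta_p$. This element is central and self-adjoint. Put $f_v=\zeta_pc_v$ and $t_v=\operatorname{Tr}f_v$.

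Every diagram in $\mathcal J(n,p)$ with fewer than $p$ through strands kills $\zeta_p$. Indeed, such a diagram has a right factor $y^*$, where $y$ is a half-diagram with $k\ge1$ arcs, and $y^*\zeta_p=\alpha^{-k}y^*(yy^*)\zeta_p=0$. Hence reduction is an isomorphism $\mathcal J(-,p)f_v\to\Delta_v$. Under it,
$$\operatorname{Tr}(x^*y)=t_v\langle x,y\rangle.\tag{3.1}$$

We have $\zeta_{p+1}(\zeta_p\otimes1)=\zeta_{p+1}$. Therefore
$$f_v\otimes1=f'+\sum_{v\to u}f_u,\qquad f'=(1-\zeta_{p+1})(f_v\otimes1),$$
is a sum of orthogonal self-adjoint idempotents. Bending gives
$$X\Delta_v\cong\mathcal J(-,p+1)f'\oplus\bigoplus_{v\to u}\mathcal J(-,p+1)f_u .\tag{3.2}$$
This isomorphism preserves the trace form, and the summands are orthogonal for that form.

The quotient map of Lemma 2.2 kills the first summand and maps the others isomorphically onto the $\Delta_u$. This defines the $\sigma_u$, and shows that
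$$\mathcal J(-,p+1)f'\cong N\cong\bigoplus_{u\to v}\mathcal J(-,p-1)f_u.$$
By Yoneda's lemma there are matrices $x,y$ over $\mathcal J$ with $xy=f'$ and $yx=\operatorname{diag}(f_u)_{u\to v}$. So $\operatorname{Tr}f'=\sum_{u\to v}t_u$, and hence
$$\alpha\, t_v=\sum_{u\sim v}t_u.\tag{3.3}$$

For $|\lambda|\le r$, the element $f_\lambda$ is a minimal idempotent of the Brauer algebra of rank $|\lambda|$. Its trace is $w_\lambda$ by [W, Theorem 3.2]. Equation (3.3) then forces (1.3). Thus $t_v=w_v\ne0$ for every $v$, and the proposition follows from (3.1) and (3.2). ∎

To prove Theorem A, choose a basis of $\Delta_v(n+1)$ consisting of diagram bases of the summands of $N(n)$ and constant lifts of diagram bases of the quotient. It differs from a diagram basis by a constant invertible matrix.

Replacing the lifts by those given by the $\sigma_u$ is a unitriangular change of basis. It makes the Gram matrix block diagonal, and gives (1.4) up to a constant. The constant is $1$ because every polynomial involved is monic. Iterating (1.4) gives the product over walks. ∎

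## 4. Proof of Theorem B

Applying (1.4) to one-cup modules and telescoping gives, for $p\ge r$,
$$D_{(p,\lambda)}(p+2)=\big(W_{(p+1,\lambda)}/W_\lambda\big)^{d_\lambda}\prod_{\mu\to\lambda}D_\mu(r+1).\tag{4.1}$$

For $|\mu|<r$, bending shows that $\Delta_\mu(|\mu|+2)$ is the full cell module of the Brauer algebra. We use the following result of Hanlon and Wales [HW]; see also [DWH]. As a symmetric group module, this cell module is $\bigoplus_{\nu\in H(\mu)}S^\nu$, and its Gram matrix acts on $S^\nu$ by the scalar $\alpha-1+c(\nu/\mu)$. Thus
$$D_\mu(|\mu|+2)=\prod_{\nu\in H(\mu)}\big(\alpha-1+c(\nu/\mu)\big)^{d_\nu}.\tag{4.2}$$

**Lemma 4.1.** For $\lambda\vdash r$ we have $\sum_{\mu\to\lambda}w_\mu/w_\lambda=\rho_\lambda$.

*Proof.* Use real orthogonal Specht modules. Transposes and isometries refer to the inner product in which the diagram basis is orthonormal. Write
$$\Delta_\lambda(r+2)=M\oplus S^\lambda,\qquad M=\bigoplus_{\mu\to\lambda}\Delta_\mu(r+1),$$
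where the last summand has its cup at $\{r+1,r+2\}$. The Gram matrix has the form
$$\begin{pmatrix}\mathsf G&B^T\\B&\alpha I\end{pmatrix}.$$
The map $B:M\to S^\lambda$ is $S_r$-equivariant. It kills the diagrams whose cup does not contain $r+1$. It sends $x_0\otimes y$ to $y$, where $x_0$ has its cup at $\{r,r+1\}$.

By Proposition 3.1, the Schur complement $\alpha I-B\mathsf G^{-1}B^T$ is the scalar $w_{(r+1,\lambda)}/w_\lambda$. By (1.3), the sum in the lemma is therefore the scalar
$$B\mathsf G^{-1}B^T=\sum_{\mu\to\lambda}\sum_{\nu\in H(\mu)}\frac{(B\iota_{\mu\nu})(B\iota_{\mu\nu})^T}{\alpha-1+c(\nu/\mu)},\tag{4.3}$$
where $\iota_{\mu\nu}:S^\nu\to\Delta_\mu(r+1)$ is an equivariant isometric embedding.

Let $\phi:S^\nu\to S^\mu\subseteq S^\lambda$ be the orthogonal projection onto the $S_{r-1}\times S_2$-constituent $S^\mu\boxtimes\mathbf 1$. Schur's lemma and a trace computation show that we may take
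$$\iota_{\mu\nu}(y)=\kappa\sum_{g\in S_{r+1}/(S_{r-1}\times S_2)}gx_0\otimes\phi(g^{-1}y),\qquad \kappa^2=\frac{d_\nu}{\binom{r+1}2d_\mu}.$$
Then $B\iota_{\mu\nu}=\kappa\sum_{g\in S_r/S_{r-1}}g\phi g^{-1}$. This is an $S_r$-map, so it vanishes unless $\lambda\subset\nu$.

Suppose $\mu=\lambda-a$ and $\nu=\lambda+b$. Then $B\iota_{\mu\nu}=\theta\psi$ for a scalar $\theta$, where $\psi:S^\nu\to S^\lambda$ is the orthogonal projection. The $S_{r-1}$-map $\phi\psi^T$ is a scalar $\gamma$ times the projection of $S^\lambda$ onto $S^\mu$. For a unit vector $y\in S^\mu\subseteq S^\lambda\subseteq S^\nu$, Young's orthogonal form gives
$$\gamma^2=\big\|\tfrac12\big(1+(r\ \,r{+}1)\big)y\big\|^2=\tfrac12\Big(1+\frac1{b-a}\Big).$$
Taking the trace of $B\iota_{\mu\nu}\psi^T$ gives $\theta d_\lambda=\kappa r\gamma d_\mu$. So the numerator in (4.3) is
$$\theta^2=\frac r{r+1}\,\frac{d_\mu d_\nu}{d_\lambda^2}\Big(1+\frac1{b-a}\Big).$$
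The pairs $(a,b)$ with $\nu\notin H(\mu)$ are those with $b=a-1$, and they contribute zero to (1.5). ∎

**Proof of (a) and (d).** All coefficients in (1.5) with $b\ne a-1$ are positive. So $Q_\lambda$ is exactly the denominator of $\rho_\lambda$, and all residues of $\rho_\lambda$ are positive.

Define $P_n$ by the formula in (a), and put $P_r=Q_\lambda\rho_\lambda$. These polynomials satisfy the Chebyshev recursion and are monic for $n\ge r+1$. Consecutive terms are coprime, because $P_r$ and $P_{r+1}$ are. Lemma 4.1 and (1.3) give
$$P_{p+1}=Q_\lambda\,W_{(p,\lambda)}/W_\lambda\qquad(p\ge r).$$
Now (4.1) and (4.2) give (1.1), with the stated $C=C^{(\lambda)}$. Both $CP_n^{d_\lambda}$ and $CP_{n+1}^{d_\lambda}$ are polynomials. So $C$ is a polynomial, namely their monic greatest common divisor. This also identifies our polynomials with those of [MM]. Part (d) is now a case of (1.4).

**Proof of (b).** The claims about $C$ follow from its formula. Using an integral form of $S^\lambda$, a one-cup determinant is $\det(\alpha I+Z)$ for an integer matrix $Z$. For $n\ge r+2$, the polynomial $P_n$ is a monic rational divisor of such a determinant, so it is integral by Gauss's lemma. The recursion gives integrality for smaller $n$.

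**Proof of (c).** Suppose $f=\sum_{i=1}^s m_i/(\alpha-t_i)$, with distinct real $t_i$ and all $m_i>0$. Then $\alpha-f$ increases from $-\infty$ to $\infty$ on each of the $s+1$ intervals cut out by the $t_i$. It has one simple zero in each interval, and by degree it has no others. So $1/(\alpha-f)$ has the same form as $f$. Since
$$P_r/P_{r+1}=\rho_\lambda,\qquad P_n/P_{n+1}=1/(\alpha-P_{n-1}/P_n),$$
reality, simplicity and interlacing follow by induction. By interlacing, the number of roots outside $[-2,2]$ is nondecreasing in $n$.

At the points $x_j=2\cos(j\pi/k)$, $0<j<k$, we have
$$P_{r+1+k}(x_j)=(-1)^jQ_\lambda(x_j).$$
The polynomial $Q_\lambda$ has at most three roots in $(-2,2)$. So all but at most six of the $k-2$ intervals $(x_{j+1},x_j)$ contain a root of $P_{r+1+k}$. This proves density. It also bounds the number of roots outside $[-2,2]$ by $\deg Q_\lambda+8$, so that number is eventually constant. ∎

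**Example.** For $\lambda=(2,1)$ we get $Q_\lambda=\alpha(\alpha^2-4)$ and $\rho_\lambda=3(\alpha^2-1)/Q_\lambda$. Hence
$$P_5=\alpha^4-7\alpha^2+3,\qquad C=\alpha(\alpha-2)^3(\alpha+2)(\alpha+4),$$
as computed in [MM].

For rows, columns and $(2,1^l)$, part (a) gives the formulas for $C^{(\lambda)}$ conjectured there. It does so for $(l+1,1)$, $l\ge4$, with one correction. The exponent of $\alpha$, printed as $l(l+3)/2$, should be $d_{(l,3)}=(l-2)(l+2)(l+3)/6$.

## 5. Proof of Theorem C

For $n\ge1$ the object $n$ is a retract of $n+2$, by a zigzag. So $J_n(\delta)$ is a corner algebra of $J_{n+2}(\delta)$, and non-semisimplicity passes from $n$ to $n+2$.

For $\delta\ne0$ it also passes from $n$ to $n+1$. To see this, close the last strand and divide by $\delta$. This gives a $J_n$-bimodule retraction $\mathcal E:J_{n+1}\to J_n$. If $J_{n+1}$ is semisimple, each $x\in J_n$ satisfies $x=xyx$ for some $y\in J_{n+1}$. Then $x=x\mathcal E(y)x$. Thus $J_n$ is von Neumann regular and finite-dimensional, hence semisimple.

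**Proof of (a).** The condition is sufficient by Theorem A. Conversely, choose $u$ of minimal level $p<n$ with $w_u(\delta)=0$, and choose $v\to u$. In the product for $D_v(p+1)$, all denominators belong to levels below $p$, and $W_u$ occurs as a numerator. So $J_{p+1}(\delta)$ is not semisimple, and neither is $J_n(\delta)$.

**Proof of (b).** For even $n$, the form on $\Delta_\emptyset(n)$ vanishes at $\alpha=0$. The non-semisimple cases of odd rank come from the following three facts.

- For $l=1$ we have $C^{(3)}=\alpha^2(\alpha-2)^2$. So $J_5(0)$ is not semisimple.
- For $l=3$, the term $\mu=(4)$, $\nu=(4,2)$ of $C^{(4,1)}$ is irrelevant at $0$, but the terms $\mu=(3,1)$ with $\nu=(3,3)$ and $\nu=(4,1,1)$ contribute $\alpha^{5+10}$. The denominator contributes $\alpha^4$. So $J_7(0)$ is not semisimple.
- For $l\ge4$, the term $\nu=(4,3)$ in (4.2) shows that $\alpha$ divides $D_{(4,1)}(7)$. So $J_7(0)$ is not semisimple.

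Now let $l\in\{-1,0,2\}$. By (1.2), each $w_\mu$ with $|\mu|\le4$ has a simple zero at $0$, except that
$$w_\emptyset(0)=1,\qquad w_{(2)}(0)=-1,\qquad w_{(3,1)}(0)=1.$$
The derivatives at $0$ of $w_{(1)},w_{(3)},w_{(2,1)},w_{(1^3)}$ are $1,-\frac23,-\frac43,\frac13$.

On the arm $\lambda$, put $y_p=w_{(p,\lambda)}$ for $p\ge r$, and $y_{r-1}=\sum_{\mu\to\lambda}w_\mu$. Then $y_{p+1}=\alpha y_p-y_{p-1}$. Consider first the arm $(1)$, $(2)$ or $(3,1)$, for $l=-1$, $0$ or $2$ respectively. Induction gives
$$y_{2i}(0)=(-1)^i,\qquad y_{2i+1}=(-1)^i(i+1)\alpha+O(\alpha^2).$$
On every other arm, $y_{r-1}$ and $y_r$ have simple zeros at $0$, and hence so do all the $y_p$.

So there is exactly one vertex $o_i$ at each even level $2i$ whose weight is nonzero at $0$. All other weights have simple zeros. Moreover, the upper neighbours of $o_i$ are exactly the lower neighbours of $o_{i+1}$.

In Theorem A, a walk of odd length therefore contributes a factor whose order at $0$ is
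$$\#\{\text{valleys at vertices }o_i\}-\#\{\text{peaks at vertices }o_i\}.$$
Replacing a valley at $o_i$ by a peak at $o_{i+1}$ is a bijection between walks with one such valley marked and walks with one such peak marked. So the total order is zero, and $J_n(0)$ is semisimple for all odd $n$.

Finally, Theorem A shows that the nontrivial determinants in rank $n$ do not depend on $l$ once $n\le r+1$. So the remaining cases with $n\le3$ follow from $l=0$, and those with $n=5$ follow from $l=2$. ∎

## 6. Proof of Theorem D

Work over $\mathbb C$ at $\alpha=\delta$, and assume (H). Then $\delta\ne0$, so $e\ge3$.

The module $\Delta_v$ is generated by its lowest nonzero level, $\Delta_v(|v|)=S^\lambda$. The radical $R_v$ of its form is the largest submodule that vanishes in that level, so it is the unique maximal submodule. The modules $L_v=\Delta_v/R_v$ are all the simple modules. They are self-dual for the duality given by the dual spaces $M(n)^*$ and the flip. We use the following fact several times.

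> **(★)** A nonzero self-dual quotient of $\Delta_v$ is $L_v$.

Indeed, such a quotient contains a copy of $L_v$, and this copy contains the generating level.

For each $n$, every module $M$ has a finite filtration whose factors either are simple or vanish in all levels up to $n$. This defines the multiplicities $[M:L_v]$ and the class $[M]=\sum_v[M:L_v][L_v]$. The decomposition numbers in Theorem D are the $[\Delta_u:L_v]$. We determine them by computing every class $[XL_v]$.

### 6.1 Away from the walls

**Lemma 6.1.** If $v$ is not a wall, then
$$XL_v\cong\bigoplus_{u\to v}L_u\ \oplus\bigoplus_{\substack{v\to u\\ u\text{ not a wall}}}L_u.$$

*Proof.* Let $p=|v|$. For $u\to v$, the determinant $D_u(p+1)$ is nonzero at $\delta$. This follows from (H) and Theorem A if $p\le r$, and from (4.1) otherwise.

So the form on $N(p+1)$ is unimodular over the local ring $\mathcal O=\mathbb C[\alpha]_{(\alpha-\delta)}$. Hence the orthogonal lifts $\sigma_u$ of Proposition 3.1 are defined over $\mathcal O$ in level $p+1$. This level generates $\Delta_u$, so they are defined over $\mathcal O$ in all levels. Now specialise the orthogonal decomposition at $\delta$ and divide by the radical. ∎

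In particular, $X$ acts on the classes $[L_v]$ with $v$ in the core by the adjacency matrix $A_0$ of the core.

### 6.2 Crossing a wall

The next lemma will be applied both to $X$ and to a Frobenius functor.

**Lemma 6.2.** Let $V$ be an exact linear endofunctor of the category of modules, and let $s\ge1$. Let $v_{-1},v_0,v_1,\dots$ be vertices with $|v_{k+1}|=|v_k|+s$. Write $\Delta_k,R_k,L_k$ for the corresponding modules. Assume the following.

1. There is an adjunction $V\dashv V$, with unit $\eta$ and counit $\varepsilon$, such that $\varepsilon\eta$ is a scalar $\omega$ and $U_k(\omega)\ne0$ for all $k\ge0$.
2. $V$ takes self-dual modules to self-dual modules.
3. If $M$ vanishes below level $m$, then $VM$ vanishes below level $m-s$. If also $m\ge s$, then $\dim VM(m-s)=\dim M(m)$.
4. For $k\ge0$ there are exact sequences $0\to\Delta_{k-1}\xrightarrow{\iota_k}V\Delta_k\xrightarrow{\pi_k}\Delta_{k+1}\to0$.
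5. $\operatorname{Hom}(L_0,VL_{-1})=0$.

Then $VL_k\cong L_{k-1}\oplus L_{k+1}$ for $k\ge1$, and $[VL_0]=[L_{-1}]+2[L_1]$.

*Proof.* Let $N_k$ be the image of $\Delta_{k-1}$ in $VL_k$. By (3) and (4), the lowest nonzero level of $VL_k$ is the generating level of $\Delta_{k-1}$. So $N_k\neq0$ is the submodule generated by that level, and $VL_k/N_k$ is a quotient of $\Delta_{k+1}$.

*Step 1: the head of $VL_0$.* By (1) and (5), $L_{-1}$ is not a quotient of $VL_0$. Hence $N_0\ne VL_0$, and the finitely generated module $VL_0$ has a unique maximal submodule, with quotient map $p_0:VL_0\to L_1$. Let $i_0:L_1\to VL_0$ be the dual map. Since $VL_0$ is indecomposable and not simple, $p_0i_0=0$.

*Step 2: the modules $VL_k$ for $k\ge1$.* For $f\in\operatorname{End}(VL)$ with $L$ simple, define the scalar $\operatorname{tr}f=\varepsilon\circ Vf\circ\eta$. Then $\operatorname{tr}1=\omega$.

Suppose we have nonzero maps $i:L_k\to VL_{k-1}$ and $p:VL_{k-1}\to L_k$. Their adjoints are
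$$i'=\varepsilon\circ Vi:VL_k\to L_{k-1},\qquad p'=Vp\circ\eta:L_{k-1}\to VL_k.$$
The definitions and the triangle identities give
$$\operatorname{tr}(ip)=i'p',\qquad \operatorname{tr}(p'i')=pi.$$

Both $i'$ and $p'$ are nonzero, so they are isomorphisms in the lowest level. Thus $i'p'\ne0$, and $VL_k=N_k\oplus Z$ with $N_k\cong L_{k-1}$. The module $Z\cong VL_k/N_k$ is self-dual, because $VL_k$ is self-dual and $N_k$ is generated by its lowest level. By (★), $Z$ is $0$ or $L_{k+1}$.

Put $b_k=pi/i'p'$. The projection onto $Z$ has trace $\omega-b_k$. We show by induction that suitable maps $i,p$ exist for every $k\ge1$, with
$$b_k=U_{k-2}(\omega)/U_{k-1}(\omega).$$
For $k=1$ this is Step 1. If it holds for $k$, then $\omega-b_k=U_k(\omega)/U_{k-1}(\omega)\ne0$, so $Z\cong L_{k+1}$. Take the inclusion and the projection of $Z$ as the next pair $i,p$. This gives $b_{k+1}=1/(\omega-b_k)$, as required.

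So $VL_k\cong L_{k-1}\oplus L_{k+1}$ for all $k\ge1$. It follows that the sequences in (4) restrict to exact sequences
$$0\to R_{k-1}\to VR_k\to R_{k+1}\to0\qquad(k\ge1).\tag{6.1}$$

*Step 3: $VL_0/N_0$ is simple.* This module is $\Delta_1/I$, where $I=\pi_0(VR_0)$. By Step 1, $I\subseteq R_1$. We must show that $K=R_1/I$ is zero.

The space $\operatorname{Hom}(\Delta_{k-1},V\Delta_k)$ is one-dimensional, as one sees in the lowest level. So for $k\ge1$ the map $\iota_k$ is a nonzero multiple of $V\pi_{k-1}\circ\eta$. In particular, $\iota_1(R_0)\subseteq VI$.

Consider the composite of surjections
$$V^jR_1\to V^{j-1}R_2\to\dots\to R_{j+1}.$$
By (6.1) and the naturality of $\eta$, its kernel is the sum of $V^{j-1}\iota_1(R_0)$ and the images of the $j-1$ maps $V^{j-2}R_1\to V^jR_1$ that insert $\eta$. The first of these submodules lies in $V^jI$. Hence $R_{j+1}$ surjects onto the quotient of $V^jK$ by the images of $j-1$ maps from $V^{j-2}K$.

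Suppose that $K\ne0$, and let $m$ be its lowest nonzero level. Write $m=js+n$ with $0\le n<s$. Then $j\ge2$, since $m>|v_1|\ge2s$. We have $R_{j+1}(n)=0$, and $V^{j-2}K(n)=0$ by (3). So $V^jK(n)=0$. But (3) gives $\dim V^jK(n)=\dim K(m)\ne0$. This contradiction shows that $K=0$.

*Step 4: the middle factor.* We now know that $N_0=\ker p_0$. The module $\ker p_0/\operatorname{im}i_0$ is self-dual, and it is a nonzero quotient of $\Delta_{-1}$. By (★) it is $L_{-1}$. ∎

### 6.3 A Frobenius functor

When $e<\infty$, the functor $X$ fails hypothesis (1). We replace it using the quantum Frobenius. The method of extending an action from tilting modules to all modules follows Ostrik [O].

Write $\delta=-(q+q^{-1})$, so that $q^2$ has order $e$. Let $\mathcal C$ be the category of finite-dimensional representations of quantum $SL_2$ at $q$. Let $E$ be its natural module, and let $\mathcal T$ be the subcategory of tilting modules. We use the following standard facts; see [O, §2] and [AT].

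- $\mathcal T$ is the additive idempotent completion of the Temperley–Lieb category, with generator $E$. Its split Grothendieck ring is $\mathbb Z[E]$. The natural monoidal functor $K^b(\mathcal T)\to D^b(\mathcal C)$ is an equivalence.
- The Steinberg module $St\in\mathcal T$ has class $U_{e-1}(E)$. For every $Y\in\mathcal C$ we have $St\otimes Y\cong Y\otimes St\in\mathcal T$.
- The dual Weyl module $\nabla(n)$ is the quotient of $E^{\otimes n}$ by the images of the $n-1$ cups.
- There is a self-dual simple module $F$ of quantum dimension $\pm2$, with an exact sequence $0\to F\to\nabla(e)\to\nabla(e-2)\to0$.
- $F$ is the only cohomology of a complex $T(e-2)\to T(e)\to T(e-2)$ of indecomposable tilting modules, centred in degree $0$. Each differential spans a one-dimensional Hom space. The Euler characteristic of the complex is $\tau_e(E)$.

Temperley–Lieb diagrams placed on the right give natural transformations between the powers of $X$. So $\mathcal T$ acts on our modules by exact functors, written $M\mapsto T\cdot M$, and $E$ acts as $X$.

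**Lemma 6.3.** If $M\ne0$, then $St\cdot M\ne0$.

*Proof.* Some $X^nM$ is nonzero in level $0$, and so has $L_\emptyset$ as a subquotient. By Lemma 6.1, every $L_u$ with $u$ in the core is then a subquotient of some $X^{n'}M$. So $St\cdot M=0$ would imply $U_{e-1}(A_0)=0$.

In that case no two core vertices are at distance $e-1$. So the core is finite, of diameter at most $e-2$. Its eigenvalues lie in $(-2,2)$, so it is a Dynkin diagram of type $A$, $D$ or $E$. For $r\ge3$ this is impossible, because the core contains the cycle $(1),(2),(2,1),(1^2)$.

For $r=2$, the core has one branch point, with legs of lengths $1$, $p-2$ and $p'-2$. Here $p,p'\ge3$ are the levels of the first walls. The Dynkin condition forces $\min(p,p')\le4$. The diameter bound gives $e\ge4$, so $\delta$ is irrational.

The nonlinear irreducible factors over $\mathbb Q$ of the weights at levels $3$ and $4$ are
$$\alpha^2+\alpha-4,\qquad \alpha^3-\alpha^2-3\alpha+1,\qquad \alpha^4+\alpha^3-5\alpha^2-\alpha+2.$$
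They are negative at $-2$, $2$ and $-2$ respectively, so each has a root outside $[-2,2]$. But all conjugates of $\delta$ lie in $(-2,2)$. This is a contradiction. ∎

Taking total complexes, $D^b(\mathcal C)\simeq K^b(\mathcal T)$ acts on the bounded derived category of modules. For $Y\in\mathcal C$, a module $M$ and $i\ne0$, we have
$$St\cdot H^i(Y\cdot M)=H^i\big((St\otimes Y)\cdot M\big)=0.$$
By Lemma 6.3, $Y\cdot M$ is concentrated in degree $0$. So $\mathcal C$ acts on the category of modules, and the action is exact in both variables. Put $V=F\cdot(-)$. Then
$$[VM]=\tau_e(X)[M].\tag{6.2}$$

**Lemma 6.4.** Let $z$ be the first wall of an arm. The hypotheses of Lemma 6.2 hold for $V$, with $s=e$ and $v_k=z+(k+1)e-1$.

*Proof.* Hypothesis (1) holds with $\omega=\pm2$, by the self-duality of $F$.

Duality commutes with $X$, and replaces the action of a diagram $t$ by that of $t^*$. The flip fixes each indecomposable tilting module up to isomorphism. So it takes the three-term complex for $F$ to an isomorphic complex. This gives (2).

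Hypothesis (3) follows from (6.2), since $\tau_e$ is monic of degree $e$. Hypothesis (5) also follows from (6.2), since $v_{-1}$ is in the core and $v_0$ is not.

For (4), let $\Delta=\Delta_{(p,\lambda)}$ with $p-e\ge r$, and let $n\le e$. The space $(\nabla(n)\cdot\Delta)(m)$ has a basis consisting of those basis vectors of $\Delta(m+n)$ in which no arc joins two adjacent points among the last $n$.

For such a half-diagram $x$, we have $h_i\ge r$ for all $i\ge m$. By Lemma 2.1(a), the last $n$ points therefore consist of $t$ points joined by nested arcs to the rightmost points open at $m$, followed by $n-t$ through strands. So $h_m=p-n+2t$, and
$$x=(x_m\otimes1_n)(1_r\otimes y_t).$$
Here $y_t$ is a fixed Temperley–Lieb diagram, and $x_m$ is an arbitrary half-diagram in $\mathcal J(m,h_m)$.

The action on the first $m$ points cannot increase $h_m$. Filtering by $h_m$ shows that $\nabla(n)\cdot\Delta$ has a filtration whose factors, from bottom to top, are
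$$\Delta_{(p-n,\lambda)},\ \Delta_{(p-n+2,\lambda)},\ \dots,\ \Delta_{(p+n,\lambda)}.$$

Now $V\Delta$ is the kernel of the surjection $\nabla(e)\cdot\Delta\to\nabla(e-2)\cdot\Delta$. It contains $\Delta_{(p-e,\lambda)}$, because the target vanishes in level $p-e$.

Let $Z\subset\nabla(e)\cdot\Delta$ be the filtration step that omits only the top factor. It agrees with the whole module below level $p+e$. The target is generated below that level, so $Z$ maps onto it. By dimensions, $Z/\Delta_{(p-e,\lambda)}$ maps isomorphically onto it. Hence $V\Delta/\Delta_{(p-e,\lambda)}\cong\Delta_{(p+e,\lambda)}$. ∎

### 6.4 Conclusion

Fix an arm with first wall $z$, and write $L(k)=L_{z+k}$ for $k\ge-1$. The Chebyshev recursion gives
$$w_{z+k}(\delta)=-U_{k-1}(\delta)\,w_{z-1}(\delta).$$
So the walls of this arm are the vertices $z+me$ with $m\ge0$. If $e=\infty$, then $z$ is the only one.

If $k\ge1$ and $z+k$ is not a wall, Lemma 6.1 gives
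$$[XL(k)]=[L(k-1)]+[L(k+1)],\tag{6.3}$$
where the last term is omitted if $z+k+1$ is a wall.

If $e=\infty$, apply Lemma 6.2 with $V=X$, $\omega=\delta$ and $v_k=z+k$. Hypotheses (4) and (5) hold by Lemmas 2.2 and 6.1. We obtain
$$[XL(0)]=[L(-1)]+2[L(1)].\tag{6.4}$$

If $e<\infty$, then (6.3) gives $U_j(X)[L_{v_m}]=[L_{v_m-j}]$ for $m\ge0$ and $0\le j<e$. Since $\tau_e(x)=xU_{e-1}(x)-2U_{e-2}(x)$, equation (6.2) becomes
$$[VL_{v_m}]=[XL(me)]-2[L(me+1)].$$
Lemmas 6.2 and 6.4 now give
$$[XL(me)]=[L(me-1)]+2[L(me+1)]+\gamma_m\,[L((m+2)e-1)],\tag{6.5}$$
where $\gamma_0=2$ and $\gamma_m=1$ for $m\ge1$.

Let $\mathbf d_v=([\Delta_u:L_v])_u$ be a column of the decomposition matrix, and let $\mathbf 1_v$ be the coordinate vector at $v$. Compute $[X\Delta_u:L_v]$ first by Lemma 2.2, and then from the composition factors of $\Delta_u$. This gives
$$A\,\mathbf d_v=\sum_{v'}[XL_{v'}:L_v]\ \mathbf d_{v'}.\tag{6.6}$$

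**Proof of (a).** For $|v|\le r$ we have $\mathbf d_v=\mathbf 1_v$, because $J_{|v|}(\delta)$ is semisimple by Theorem C. For $v$ in the core, Lemma 6.1 and (6.3)–(6.5) turn (6.6) into
$$A\mathbf d_v=\sum_{v'\sim v}\mathbf d_{v'}.$$
Induction along each arm gives $\mathbf d_v=\mathbf 1_v$ throughout the core, and also at each first wall.

**Proof of (b).** Write $\mathbf d_k=\mathbf d_{z+k}$ and $k=me+j$, taking $j=k$ if $e=\infty$. By (6.3)–(6.6),
$$A\mathbf d_k=\begin{cases}\mathbf d_{k+1}&j=0,\\ \mathbf d_{k+1}+2\mathbf d_{k-1}&j=1,\\ \mathbf d_{k+1}+\mathbf d_{k-1}&1<j<e-1,\\ \mathbf d_{k+1}+\mathbf d_{k-1}+\gamma_{m-1}\mathbf d_{(m-1)e}&j=e-1,\end{cases}$$
where the very last term is absent if $m=0$. These relations determine every $\mathbf d_k$ from $\mathbf d_0=\mathbf 1_z$. The vectors stated in the theorem satisfy them, because
$$x\tau_0=\tau_1,\qquad x\tau_1=\tau_2+2\tau_0,\qquad x\tau_j=\tau_{j+1}+\tau_{j-1}\quad(j\ge2),$$
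$$\tau_e\tau_{me}=\tau_{(m+1)e}+\gamma_{m-1}\tau_{(m-1)e}\quad(m\ge1).$$

**Proof of (c).** The connected graph $\Gamma$ properly contains an extended Dynkin diagram: $\widetilde E_7$ if $l=0$, and a four-cycle if $l\ge1$. So $z$ lies in a finite connected subgraph of spectral radius greater than $2$. Counting closed walks at $z$ shows that the spectral measure of $A$ at $\mathbf 1_z$ gives positive mass to $\{|x|\ge2+\epsilon\}$ for some $\epsilon>0$.

For even $k$ we have $\tau_k\ge-2$ on $\mathbb R$, and $\tau_k$ grows exponentially in $k$ on that set. Hence
$$[\Delta_z:L_{z+k}]=\tau_k(A)_{zz}$$
grows exponentially as $k$ runs through the multiples of $2$ if $e=\infty$, or of $2e$ if $e<\infty$. This completes the proof of Theorem D. ∎

**Example.** Let $l=0$. Write $0,1$ for the first two vertices, and write $p$ for $(p,(2))$ and $p'$ for $(p,(1^2))$ when $p\ge2$.

If $\delta^2+\delta-4=0$, then $e=\infty$ and $z=3$ is a wall. The modules $L_4,L_5,L_6,L_7$ occur exactly in the standard modules labelled by
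$$\{4,2\},\qquad\{5,1\},\qquad\{6,0,2'\},\qquad\{7,1,3'\}$$
respectively, once in each. This agrees with the homomorphisms found in [MM, §6.3].

If $\delta=-1$, then $e=3$ and $z=3'$. Here $[\Delta_1:L_{7'}]=2$, so $J_{0,7}(-1)$ already has a decomposition number greater than $1$.
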